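\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Degenerate Kleinian Groups and Julia Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30F40, 37F31 (Primary); 37F10, 20F67 (Secondary)}

\begin{abstract}
Luo, Mj and Mukherjee showed that some geometrically finite surface groups with accidental parabolics have limit sets quasiconformally equivalent to Julia sets. We prove that the limit set of a geometrically infinite closed surface group or B-group is never quasiconformally equivalent to the Julia set of a rational map, unless it is the sphere. This completes the list of B-groups whose limit sets are quasiconformal images of Julia sets. It also implies that no polynomial Julia set is quasiconformally equivalent to the limit set of any finitely generated, geometrically infinite Kleinian group.
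\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of Results}
Two subsets of $\Chat$ are \emph{quasiconformally equivalent} if a quasiconformal homeomorphism of $\Chat$ carries one onto the other. A \emph{B-group} is a finitely generated non-elementary Kleinian group whose domain of discontinuity has a simply connected invariant component. Luo, Mj and Mukherjee recently proved:

\begin{theorem}\cite[Theorem A]{LMM}\label{lmm}
Let $\Gamma$ be a geometrically finite B-group with invariant component $U$, and suppose $\Gamma$ is not quasi-Fuchsian. If $U/\Gamma$ is compact, the limit set of $\Gamma$ is quasiconformally equivalent to the Julia set of $z^2-\frac34$. Otherwise it is not quasiconformally equivalent to the Julia set of any rational map.
\end{theorem}

The question behind this theorem, posed at the start of \cite{LMM}, is when a limit set and a Julia set can be quasiconformally equivalent. Lodge, Lyubich, Merenkov and Mukherjee \cite{LLMM} had conjectured that for connected sets this happens only for Jordan curves and the sphere. Non-equivalence is known for carpets coming from convex cocompact groups and postcritically finite maps \cite{BLM, Mer}, and for certain gaskets \cite{LZ}. Theorem \ref{lmm} shows that the conjecture fails for closed surface groups.

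These results concern geometrically finite groups. Here we show that the conjecture holds for all geometrically infinite closed surface groups.

\begin{theorem}\label{main}
Let $\Gamma$ be a geometrically infinite Kleinian group isomorphic to the fundamental group of a closed orientable surface, with limit set $\Lambda\neq\Chat$. Then $\Lambda$ is not quasiconformally equivalent to the Julia set of any rational map.
\end{theorem}

The group may have unbounded geometry, and accidental parabolics on both sides. There is no hypothesis on the critical orbits of the rational map. This matters because the usual metric sign of degeneracy, the presence of deep points, also occurs for infinitely renormalizable maps such as the Feigenbaum polynomial \cite{McM}.

In the appendix we obtain the same conclusion for all geometrically infinite B-groups, allowing punctures and torsion (Theorem \ref{main-B}). Together with Theorem \ref{lmm}, this settles the question for B-groups.

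\begin{cor}\label{classify}
Let $\Gamma$ be a B-group with invariant component $U$. Its limit set is quasiconformally equivalent to the Julia set of a rational map if and only if either $\Gamma$ is quasi-Fuchsian, or $\Gamma$ is geometrically finite and $U/\Gamma$ is compact.
\end{cor}

\subsection{Outline and Applications}
Suppose that a quasiconformal map $h$ carries the Julia set of $f$ onto $\Lambda$, and put $F=h\circ f\circ h^{-1}$. No relation between $F$ and $\Gamma$ is assumed, except that both preserve $\Lambda$.

\medskip
\noindent\textbf{Input from the theory of Cannon-Thurston maps:}\\
By work of Mj \cite{Mj1, Mj2, Mj3}, there is a continuous equivariant surjection $\phi:S^1\to\Lambda$, whose fibers are described by the ending laminations and the parabolic curves. We use both the existence of $\phi$ and the description of its fibers.

\medskip
\noindent\textbf{Plan of the proof of Theorem \ref{main}:}

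Step 1) The limit set coarsely determines an orbit of $\Gamma$ in $\Hy^3$. Seen from a point of the convex hull far from the orbit, $\Lambda$ is close to a circle, a disk or the sphere. Hence $F$ induces a Lipschitz self-map of $\Gamma$ (Section \ref{blowups}).

Step 2) This self-map extends to a covering map $B:S^1\to S^1$ with $\phi\circ B=F\circ\phi$ (Proposition \ref{lift}). As a consequence, every periodic point of $f$ in the Julia set is repelling or parabolic. So all tangents of $\Lambda$ at periodic points of $F$ are nowhere dense (Proposition \ref{periodic}).

Step 3) We find a periodic point at which some tangent has interior. There are two cases.\\
a) If one side of the manifold has both degenerate and geometrically finite ends, we use a cusp between ends of the two kinds (Section \ref{partial}).\\
b) Otherwise the ending laminations of one side collapse $S^1$ to a dendrite, and the map induced by $B$ fixes a cut point (Section \ref{total}).

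\medskip
\noindent\textbf{Applications:}\\
For polynomials we can remove all restrictions on the isomorphism type of the group.

\smallskip
\noindent\textbf{Theorem \ref{poly}:} \textit{If the limit set of a finitely generated Kleinian group is quasiconformally equivalent to the Julia set of a polynomial, then the group is geometrically finite.}

\smallskip
We do not settle the case in which the finitely generated group and the rational map are both arbitrary. Step 2 uses the circle in an essential way.

\medskip
\noindent\textbf{Organization of the paper:}\\
Section \ref{prelim} collects the results we quote. Section \ref{blowups} studies $\Lambda$ and $F$ at small scales. Section \ref{closed} proves Theorem \ref{main} and gives the application. Only Section \ref{seclift} needs the surface to be closed, and Appendix \ref{app} replaces it for B-groups.

\section{Preliminaries}\label{prelim}

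\subsection{Kleinian Surface Groups}
Let $S$ be an orientable hyperbolic surface of finite area. Let $\Gamma$ be the image of a discrete faithful representation $\pi_1(S)\to PSL_2(\C)$ sending peripheral elements to parabolics. Write $\Lambda$ for its limit set and $\Omega=\Chat\setminus\Lambda$. Let $N=\Hy^3/\Gamma$, and let $N_0$ be $N$ with small open cusp neighborhoods removed. We fix a point $o$ in the convex hull of $\Lambda$.

We recall the structure of $N$ from Thurston \cite{Th} and Bonahon \cite{Bo}. The manifold $N$ is homeomorphic to $S\times\mathbb R$. Each of its two \emph{sides} carries a possibly empty multicurve $P^\pm$ of accidental parabolics. The components of $S\setminus P^+$ and of $S\setminus P^-$ correspond to the ends of $N_0$. Each end is either geometrically finite or degenerate, and a degenerate end has an ending lamination, which is minimal and fills the corresponding subsurface. The group is geometrically infinite exactly when there is a degenerate end, and $\Omega\ne\emptyset$ exactly when there is a geometrically finite end.

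Let $\lambda^\pm$ be the union of $P^\pm$ and the ending laminations on that side. We shall use these standard facts:
\begin{enumerate}
\item[(E1)] Any bounded neighborhood of the convex core misses some neighborhood of each geometrically finite end.
\item[(E2)] If $y_n\in N_0$ exits a degenerate end, then there are $R_n\to\infty$ such that, for large $n$, the convex core contains the $R_n$-ball about $y_n$.
\item[(E3)] The laminations $\lambda^+$ and $\lambda^-$ have no minimal component in common.
\end{enumerate}

A side is \textbf{totally degenerate} if all its ends are degenerate, and \textbf{partially degenerate} if it has ends of both kinds.

Each cusp has rank one and is bounded by an annulus in $\partial N_0$. Each of the two ends of this annulus exits an end of $N_0$. We call the cusp, and the corresponding parabolic fixed points, \textbf{flat}, \textbf{mixed} or \textbf{full} according as none, one or both of them exit degenerate ends.

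\emph{Throughout, $\Gamma$ is geometrically infinite, $\Omega\neq\emptyset$, and either $S$ is closed or $\lambda^-=\emptyset$.}

The set $\Lambda$ is then nowhere dense. Moreover no open subset of $\Lambda$ is homeomorphic to an open interval. Otherwise the translates of that subset would cover $\Lambda$, so $\Lambda$ would be a Jordan curve, and $\Gamma$ would be virtually quasi-Fuchsian \cite{Mas}.

\subsection{Cannon-Thurston Maps and Laminations}
Identify the ideal boundary of $\widetilde S$ with $S^1$, which we give a metric of total length one. Let $\widetilde\lambda^\pm$ be the preimages of $\lambda^\pm$ in $\widetilde S$.

\begin{theorem}\cite{Mj1, Mj2, Mj3}\label{ct}
There is a continuous equivariant surjection $\phi:S^1\to\Lambda$. Its fibers are the classes of the smallest closed equivalence relation that identifies the two end-points of every leaf of $\widetilde\lambda^+$ and $\widetilde\lambda^-$. If $S$ is closed and $\gamma_n\to\theta$ in the Gromov compactification $\Gamma\cup S^1$, then $\gamma_no\to\phi(\theta)$.
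\end{theorem}

Without accidental parabolics, existence is proved in \cite{Mj1} and the fibers are described in \cite{Mj2}. In general one composes the map of \cite{Mj3}, defined on the relative boundary of $\Gamma$, with Floyd's map \cite{Fl} from $S^1$ to that boundary.

By (E3), a leaf of $\widetilde\lambda^+$ and a leaf of $\widetilde\lambda^-$ never share an end-point. The complementary regions of an ending lamination in its subsurface are ideal polygons, once-punctured ideal polygons, and crowns around boundary curves. So a fiber with more than one point is the set of ideal points of one of the following:
\begin{enumerate}
\item[(a)] a lift of a leaf of an ending lamination, or of a complementary ideal polygon;
\item[(b)] a lift of a curve of $P^+$ (resp.\ $P^-$), together with the adjacent lifts of crowns of $\lambda^+$ (resp.\ $\lambda^-$), if there are any;
\item[(c)] a lift of a once-punctured ideal polygon, including its parabolic point.
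\end{enumerate}
We record the consequence that we need for mixed cusps.

\begin{lemma}\label{crown}
Let $p$ be a mixed parabolic point, with stabilizer $\langle g\rangle$. Then $\phi^{-1}(p)$ is infinite, and its accumulation points are precisely the fixed points of $g$ in $S^1$. There are two of these if $g$ is accidental and one if $g$ is peripheral.
\end{lemma}

\begin{proof}
The fiber is of type (b) with one crown, or of type (c). In both cases it consists of the fixed points of $g$ and a finite, non-zero number of infinite $\langle g\rangle$-orbits.
\end{proof}

The next fact is well known (cf.\ \cite{JKLO}).

\begin{lemma}\label{conical}
A conical limit point has a single preimage under $\phi$. In particular, one-point fibers are dense in $S^1$, and $\phi$ is constant on no non-degenerate arc.
\end{lemma}

\begin{proof}
Let $z$ be conical. There are distinct $\gamma_n\in\Gamma$ and points $z_+\ne z_-$ with $\gamma_nz\to z_+$ and $\gamma_nw\to z_-$ for all $w\neq z$. After passing to a subsequence, there are $\alpha,\beta\in S^1$ with $\gamma_n\theta\to\alpha$ for all $\theta\neq\beta$. Then $\phi(\alpha)=z_-$. A preimage of $z$ other than $\beta$ would give $z_+=z_-$. For the last assertion, use the fixed points of loxodromic elements.
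\end{proof}

\subsection{Rational Maps}
Let $f$ be a rational map of degree at least two, with Julia set $J\neq\Chat$. We use the following facts from \cite{Mi}:
\begin{enumerate}
\item[(J1)] $J$ is nowhere dense, $f^{-1}(J)=J$, and no periodic point in $J$ is critical.
\item[(J2)] Every non-empty open subset of $J$ is mapped onto $J$ by some iterate.
\item[(J3)] (Snail Lemma, \cite[Lemma 16.2]{Mi}.) Let $g(w)=\mu w+\cdots$ be holomorphic near $0$. Suppose a path $c:[0,\infty)\to\C\setminus\{0\}$ tends to $0$ and satisfies $g(c(t))=c(t+1)$. Then $|\mu|<1$ or $\mu=1$.
\end{enumerate}

A self-map $B$ of a metric space is \emph{positively expansive} if there is $\delta>0$ such that any two distinct points $a,b$ satisfy $d(B^na,B^nb)\geq\delta$ for some $n\geq0$. The following is classical; a short proof is in \cite{CK}.

\begin{lemma}\label{finite}
A compact metric space with a continuous, injective, positively expansive self-map is finite.
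\end{lemma}

\section{Blow-ups}\label{blowups}

We normalize so that $\infty\in\Omega$, and use the upper half-space model $\Hy^3=\C\times(0,\infty)$. Put $X=\Lambda\times(0,\infty)\subset\Hy^3$. For $x=(z,r)\in X$, let
\[
\Lambda_x=(\Lambda-z)/r .
\]
A sequence $x_n=(z_n,r_n)$ in $X$ is \textbf{descending} if $r_n\to0$. Its distance to the convex hull of $\Lambda$ then tends to zero. A \textbf{blow-up} is a limit of the sets $\Lambda_{x_n}$ along a descending sequence, in the Chabauty topology on closed subsets of $\C$. It is a \textbf{tangent at $z$} if $z_n=z$ for all $n$.

Tangents of Julia sets are defined in the same way. Blow-ups of degenerate limit sets are studied in \cite{McM}, and blow-ups near cusps are used as quasiconformal invariants in \cite{LMM}.

\subsection{Blow-ups of the Limit Set}

\begin{lemma}\label{cusp}
Let $p$ be a parabolic point. Let $M$ be a M\"obius map sending $p$ to $\infty$ and conjugating its stabilizer to the group generated by $w\mapsto w+1$. Then $M(\Lambda)\cap\C$ is at finite Euclidean Hausdorff distance from a horizontal line, a horizontal half-plane, or $\C$, according as $p$ is flat, mixed or full.
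\end{lemma}

\begin{proof}
In these coordinates, a horosphere $\C\times\{t_0\}$ covers the boundary annulus of the cusp. As $\operatorname{Im}w\to+\infty$, the projection of $(w,t_0)$ exits an end of $N_0$.

If this end is geometrically finite, then $(w,t_0)$ eventually lies outside the convex hull, by (E1). Since $\infty\in M(\Lambda)$, it follows that $w\notin M(\Lambda)$.

If the end is degenerate, then the hull contains larger and larger balls about $(w,t_0)$, by (E2). It therefore meets the open half-space over the disk $D(w,1)$, and so this disk meets $M(\Lambda)$.

The same holds as $\operatorname{Im}w\to-\infty$. Invariance under $w\mapsto w+1$ completes the proof.
\end{proof}

\begin{prop}\label{views}
Let $x_n$ be descending and let $\Lambda_{x_n}\to T$.
\begin{enumerate}
\item If $d(x_n,\Gamma o)$ is bounded, then $T\cup\{\infty\}$ is a M\"obius image of $\Lambda$.
\item If $d(x_n,\Gamma o)\to\infty$, then $T$ is a line or has non-empty interior. If in addition the projections of the $x_n$ stay at bounded distance from $N_0$, then $T=\C$.
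\end{enumerate}
\end{prop}

\begin{proof}
The similarity $A_n(w)=(w-z_n)/r_n$ sends $x_n$ to $(0,1)$, and $A_n(\Lambda)\to T\cup\{\infty\}$ in $\Chat$.

In case (1), choose $\gamma_n$ with $d(x_n,\gamma_no)$ bounded. A subsequence of $A_n\gamma_n$ converges to a M\"obius map, which carries $\Lambda$ to $T\cup\{\infty\}$.

In case (2), suppose first that the projections stay at bounded distance from $N_0$. By (E1), a subsequence stays at bounded distance from a sequence exiting a degenerate end. By (E2), the convex hulls of the sets $A_n(\Lambda)$ contain larger and larger balls about $(0,1)$. Thus $T=\C$.

Otherwise a subsequence goes deeper and deeper into one cusp. Apply elements of $\Gamma$, and then the map $M$ of Lemma \ref{cusp}, to move $x_n$ to a point $(w_n,t_n)$ with $t_n\to\infty$. The set $A_n(\Lambda)$ differs from $(M(\Lambda)-w_n)/t_n$ by an isometry fixing $(0,1)$. By Lemma \ref{cusp}, any limit of the latter sets in $\Chat$ is a point, a circle, a closed disk or the sphere. It cannot be a point, since $T\cup\{\infty\}$ contains $0$ and $\infty$.
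\end{proof}

\begin{cor}\label{tangents}
Let $z\in\Lambda$.
\begin{enumerate}
\item If $z$ is conical, some tangent at $z$ is nowhere dense.
\item If $z$ is parabolic, every tangent at $z$ is a line, a closed half-plane with $0$ on its boundary, or $\C$, according as $z$ is flat, mixed or full.
\item If $z$ is neither conical nor parabolic, some tangent at $z$ is $\C$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Proposition \ref{views}(1), and part (2) from Lemma \ref{cusp}. In case (3), the vertical ray to $z$ projects to a ray that leaves every compact subset of $N$. It returns to $N_0$ at arbitrarily late times, because a ray that stays in a horoball ends at the base point of that horoball. Now apply Proposition \ref{views}(2).
\end{proof}

\subsection{Blow-ups of the Map}
From here to the end of Section \ref{total} we assume, for a contradiction, that $h(J)=\Lambda$. Here $h$ is a quasiconformal homeomorphism of $\Chat$ and $J$ is the Julia set of a rational map $f$. After conjugating $f$, we may assume that $h(\infty)=\infty$.

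Let $F=h\circ f\circ h^{-1}$, so that $F^{-1}(\Lambda)=\Lambda$. Choose $r_0>0$ so that $F$ is bounded on the $r_0$-neighborhood of $\Lambda$. For $x=(z,r)\in X$ with $r\leq r_0$, define
\[
s(x)=\diam F(D(z,r)),\qquad \widehat F(x)=(F(z),s(x)),\qquad F_x(w)=\frac{F(z+rw)-F(z)}{s(x)}.
\]
The function $s$ is continuous and positive, and $s(x_n)\to0$ if and only if $r_n\to0$.

\begin{lemma}\label{rescale}
Every descending sequence $x_n$ has a subsequence along which
\[
F_{x_n}\to Q=\psi_2\circ P\circ\psi_1\ \text{ locally uniformly},\qquad \Lambda_{x_n}\to T,\qquad \Lambda_{\widehat F(x_n)}\to T'.
\]
Here $\psi_1,\psi_2$ are homeomorphisms of $\C$ fixing $0$, the map $P$ is a non-constant polynomial, and $T=Q^{-1}(T')$.

If $z_n=z$ for all $n$, we may take $P(w)=w^k$, where $k$ is the local degree of $F$ at $z$. Every tangent $T$ at $z$, and every tangent $T'$ at $F(z)$, occurs in such a pair.
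\end{lemma}

\begin{proof}
Rescale $h^{-1}$, $f$ and $h$ in turn by the recipe used for $F$, taking the target scale of each map as the source scale of the next. By compactness of normalized quasiconformal maps, the rescalings of $h^{-1}$ and $h$ subconverge to homeomorphisms of $\C$ fixing $0$.

We may assume that $h^{-1}(z_n)\to\zeta\in J$. Near $\zeta$ we can write $f=f(\zeta)+u^k$, with $u$ a local coordinate. If the distance from $h^{-1}(z_n)$ to $\zeta$ is bounded relative to the scale, the rescalings of $f$ subconverge to a polynomial of degree $k$. This polynomial is a monomial when $h^{-1}(z_n)=\zeta$. If the relative distance tends to infinity, they subconverge to a non-constant affine map.

The composition of the three rescalings is a positive multiple of $F_{x_n}$. The factor is the diameter of the image of the unit disk under that composition, so it has a finite positive limit. This gives $Q$.

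The inclusion $Q(T)\subset T'$ is immediate. Conversely, suppose that $Q(w)=\lim v_n$ with $v_n\in\Lambda_{\widehat F(x_n)}$. Since $Q$ has non-zero local degree at $w$, there are $w_n\to w$ with $F_{x_n}(w_n)=v_n$. As $F^{-1}(\Lambda)=\Lambda$, we have $w_n\in\Lambda_{x_n}$, and so $w\in T$.

The last assertion holds because $r\mapsto s(z,r)$ takes all sufficiently small positive values.
\end{proof}

\begin{cor}\label{mixed}
If $p$ is a mixed parabolic point, then so is $F(p)$, and $F$ is injective near $p$.
\end{cor}

\begin{proof}
Let $T'$ be any tangent at $F(p)$. By Lemma \ref{rescale} and Corollary \ref{tangents}(2), $Q^{-1}(T')$ is a half-plane. So $T'$ has interior and is not $\C$. By Corollary \ref{tangents}, $F(p)$ is a mixed parabolic point and $T'$ is a half-plane with $0$ on its boundary. The complement of $Q^{-1}(T')$ then has $k$ components, so $k=1$.
\end{proof}

\begin{prop}[$\widehat F$ coarsely preserves the orbit]\label{coarse}
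For every $C>0$ there are $C'>0$ and $r_1\in(0,r_0)$ such that the following hold for all $x=(z,r)\in X$ with $r<r_1$.
\begin{enumerate}
\item If $x'\in X$ and $d(x,x')\leq C$, then $d(\widehat Fx,\widehat Fx')\leq C'$.
\item If $y\in X$ and $d(\widehat Fx,y)\leq C$, then $y=\widehat Fx'$ for some $x'\in X$ with $d(x,x')\leq C'$.
\item If one of $x$ and $\widehat Fx$ is within $C$ of $\Gamma o$, then the other is within $C'$ of $\Gamma o$.
\end{enumerate}
\end{prop}

\begin{proof}
If an assertion fails, there is a descending sequence $x_n$ along which the required constant tends to infinity. Pass to a subsequence as in Lemma \ref{rescale}.

(1) Write $x_n'=(z_n+r_nw_n,\,r_nt_n)$. We may assume that $w_n\to w\in\C$ and $t_n\to t\in(0,\infty)$. The similarity sending $\widehat Fx_n$ to $(0,1)$ sends $\widehat Fx'_n$ to a point converging to $(Q(w),\diam Q(D(w,t)))\in\Hy^3$. So the distances are bounded.

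(2) After the same similarity, we may assume that $y_n$ converges to a point $(v,\sigma)\in\Hy^3$. Choose $w\in Q^{-1}(v)$. As in Lemma \ref{rescale}, there are $w_n\to w$ such that $F(z_n+r_nw_n)$ is the first coordinate of $y_n$. In particular $z_n+r_nw_n\in\Lambda$.

Now $\diam Q(D(w,t))$ tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. By the intermediate value theorem there are $t_n$, bounded away from $0$ and $\infty$, with $\widehat F(z_n+r_nw_n,\,r_nt_n)=y_n$.

(3) By Proposition \ref{views}, one of $T,T'$ would be a M\"obius image of $\Lambda$ with a point removed, while the other would be a line or have interior. But $Q$ is an open surjection, is a local homeomorphism off a finite set, and satisfies $T=Q^{-1}(T')$. So $\Lambda$ would have interior, or would have an open subset homeomorphic to an interval. Neither is the case.
\end{proof}

\section{Closed Surfaces}\label{closed}

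\subsection{Lifting the Dynamics to the Circle}\label{seclift}
In this subsection $S$ is closed. We give $\Gamma$ a word metric and work in the compactification $\Gamma\cup S^1$. A subset of $\Gamma$ is \emph{$L$-connected} if any two of its points are joined within it by a chain with steps of length at most $L$.

Such steps are short in the compactification when they are far from the identity. This gives the following observation.

\begin{enumerate}
\item[($*$)] Let $E_n\subset\Gamma$ be $L$-connected sets that eventually miss every finite set. Then any Hausdorff limit of their closures is a connected subset of $S^1$.
\end{enumerate}

\begin{prop}\label{lift}
There is a covering map $B:S^1\to S^1$ with $\phi\circ B=F\circ\phi$.
\end{prop}

\begin{proof}
\textbf{A self-map of $\Gamma$.}
Every point of the convex hull is uniformly close to a geodesic with end-points in $\Lambda$, and hence to the vertical line over one of these end-points. So for each $\gamma\in\Gamma$ we may choose $x_\gamma\in X$ at uniformly bounded distance from $\gamma o$. The height of $x_\gamma$ tends to $0$ as $\gamma$ leaves finite sets.

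By Proposition \ref{coarse}(3), for all but finitely many $\gamma$ there is $\Psi(\gamma)\in\Gamma$ with $\Psi(\gamma)o$ at uniformly bounded distance from $\widehat Fx_\gamma$. Define $\Psi$ arbitrarily on the remaining elements.

The map $\Psi$ is finite-to-one, since the heights of the points $\widehat Fx_\gamma$ tend to $0$. It is Lipschitz in the word metric, by Proposition \ref{coarse}(1) and discreteness of $\Gamma$. By the definition of $\widehat F$,
\begin{equation}\label{compat}
\gamma_no\to z\in\Lambda\quad\Longrightarrow\quad\Psi(\gamma_n)o\to F(z).
\end{equation}

\smallskip
\noindent\textbf{Continuous extension.}
Suppose that $\gamma_n\to\theta$ and $\gamma_n'\to\theta$ with $\theta\in S^1$, and that $\Psi(\gamma_n)\to\eta$ and $\Psi(\gamma'_n)\to\eta'$. Word geodesics $E_n$ from $\gamma_n$ to $\gamma_n'$ converge to $\{\theta\}$. By ($*$), the sets $\Psi(E_n)$ subconverge to a connected subset of $S^1$ containing $\eta$ and $\eta'$.

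By Theorem \ref{ct} and \eqref{compat}, this subset lies in $\phi^{-1}(F(\phi(\theta)))$. By Lemma \ref{conical} it is a point, so $\eta=\eta'$. Thus $\Psi$ extends continuously to $\Gamma\cup S^1$. Its boundary map $B$ satisfies $\phi\circ B=F\circ\phi$.

The map $B$ is constant on no non-degenerate arc. Indeed, $\phi$ would send such an arc into a finite fiber of $F$, and so would be constant on it.

\smallskip
\noindent\textbf{Openness.}
Let $\theta\in S^1$, and let $\eta_n\to B(\theta)$ in $S^1$. We shall find $\theta_n\to\theta$ with $B(\theta_n)=\eta_n$ for large $n$.

Choose $\gamma_n\to\theta$, and let $(\sigma_{n,j})_{j\geq0}$ be a word geodesic ray from $\Psi(\gamma_n)$ to $\eta_n$. As $n\to\infty$, these rays converge to $\{B(\theta)\}$. In particular the heights of the points $x_{\sigma_{n,j}}$ tend to zero, uniformly in $j$.

Put $x_{n,0}=x_{\gamma_n}$. For large $n$, Proposition \ref{coarse}(2) inductively gives points $x_{n,j}\in X$, for $j\geq1$, with
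\[
\widehat Fx_{n,j}=x_{\sigma_{n,j}},\qquad d(x_{n,j-1},x_{n,j})\leq C'.
\]
The induction continues because the first equation forces the height of $x_{n,j}$ to be small. The constant $C'$ is independent of $n$ and $j$.

By Proposition \ref{coarse}(3), each $x_{n,j}$ is uniformly close to a point $\gamma_{n,j}o$, where we take $\gamma_{n,0}=\gamma_n$. By Proposition \ref{coarse}(1), $\Psi(\gamma_{n,j})$ is uniformly close to $\sigma_{n,j}$.

The sets $E_n=\{\gamma_{n,j}:j\geq0\}$ satisfy the hypothesis of ($*$). Any Hausdorff limit of their closures is therefore connected. It contains $\theta$, and $B$ sends it to $B(\theta)$. So it equals $\{\theta\}$. Let $\theta_n$ be an accumulation point of $\gamma_{n,j}$ as $j\to\infty$. Then $B(\theta_n)=\eta_n$ and $\theta_n\to\theta$.

Thus $B$ is open. A continuous open self-map of the circle has no local extrema. It is therefore locally strictly monotone, and so is a covering map.
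\end{proof}

\subsection{Periodic Points}\label{secper}
In Sections \ref{secper}--\ref{total} we use only the existence of a covering map $B$ with $\phi\circ B=F\circ\phi$. The surface need not be closed.

\begin{lemma}\label{expand}
The map $B$ has the following properties.
\begin{enumerate}
\item Every non-degenerate closed arc is mapped onto $S^1$ by some iterate of $B$.
\item $B$ is positively expansive.
\item If $F^m$ is injective near $z\in\Lambda$, then $B^m$ is injective on $\phi^{-1}(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The interior of such an arc $I$ contains a one-point fiber. So $\phi(I)$ contains the non-empty open set $\Lambda\setminus\phi(S^1\setminus\operatorname{int}I)$. By (J2), $\phi(B^n(I))=\Lambda$ for some $n$. The closed set $B^n(I)$ then contains every one-point fiber, and so equals $S^1$.

(2) Choose $\delta\in(0,\frac14)$ so that $B$ maps each arc of length less than $\delta$ homeomorphically onto an arc of length less than $\frac14$. Suppose that $d(B^na,B^nb)<\delta$ for all $n\geq0$. By induction, every image of the short arc from $a$ to $b$ has length less than $\delta$. By (1), $a=b$.

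(3) Suppose that distinct points $a,b\in\phi^{-1}(z)$ have $B^ma=B^mb$. Choose $a'$ near $a$ forming a one-point fiber. Since $B^m$ is a covering, there is $b'$ near $b$ with $B^mb'=B^ma'$. The points $\phi(a')$ and $\phi(b')$ are near $z$ and have the same image under $F^m$. So they are equal, a contradiction.
\end{proof}

The next proof adapts the Douady--Sullivan argument that locally connected polynomial Julia sets contain no Cremer points \cite[\S18]{Mi}. The $\phi$-image of an arc takes the place of an external ray.

\begin{prop}\label{periodic}
If $z\in\Lambda$ is periodic for $F$, then every tangent of $\Lambda$ at $z$ is nowhere dense.
\end{prop}

\begin{proof}
Let $F^m(z)=z$ and $\zeta=h^{-1}(z)$. By (J1), $F^m$ is injective near $z$. By Lemma \ref{expand}, $B^m$ restricts to an injective, positively expansive self-map of $\phi^{-1}(z)$. So this fiber is finite, by Lemma \ref{finite}.

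After replacing $m$ by a multiple, $B^m$ preserves orientation and fixes a point $\theta\in\phi^{-1}(z)$. By expansivity, $\theta$ is an isolated fixed point, and $B^m$ moves nearby points away from it. Hence there is a path $\theta(t)$ tending to $\theta$ from one side and missing $\phi^{-1}(z)$, with $B^m(\theta(t+1))=\theta(t)$.

Apply (J3) to a tail of the path $h^{-1}(\phi(\theta(t)))$ and to the local inverse of $f^m$ at $\zeta$. It follows that $\zeta$ is repelling or parabolic.

Suppose $\zeta$ is repelling, with multiplier $\mu$. In a linearizing coordinate, $J$ agrees near $\zeta$ with a closed nowhere dense set $Z\subset\C$ satisfying $\mu Z=Z$. Every tangent of $J$ at $\zeta$ is a non-zero multiple of $Z$.

Suppose $\zeta$ is parabolic. By the Leau--Fatou flower theorem, every tangent of $J$ at $\zeta$ is contained in the finite union of the rays in the repelling directions.

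In both cases the tangents of $J$ at $\zeta$ are nowhere dense. Rescalings of $h$ subconverge to homeomorphisms of $\C$, so the same is true of the tangents of $\Lambda$ at $z$.
\end{proof}

\subsection{Partially Degenerate Sides}\label{partial}

\begin{prop}\label{nopartial}
Neither side of $N$ is partially degenerate.
\end{prop}

\begin{proof}
Suppose one is. Since $S$ is connected, some parabolic curve on that side lies between a degenerate piece and a geometrically finite piece. Let $p_0$ be a corresponding parabolic point. It is mixed and accidental.

Put $p_n=F^n(p_0)$. By Corollary \ref{mixed}, each $p_n$ is mixed and $F^n$ is injective near $p_0$. By Lemma \ref{crown}, $\phi^{-1}(p_0)$ has two accumulation points $a$ and $b$. By Lemma \ref{expand}(3), $B^n$ embeds $\phi^{-1}(p_0)$ in $\phi^{-1}(p_n)$. So $B^na$ and $B^nb$ are distinct accumulation points of $\phi^{-1}(p_n)$. By Lemma \ref{crown} again, $p_n$ is accidental, and $B^na,B^nb$ are the end-points of a lift of a curve in $P^+\cup P^-$.

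Let $\delta$ be an expansivity constant for $B$. Since $B^na\neq B^nb$ for all $n$, we have $d(B^na,B^nb)\geq\delta$ for infinitely many $n$. The lifts of $P^+\cup P^-$ form a locally finite family in $\widetilde S$, so only finitely many of them have end-points at least $\delta$ apart. Hence some $p_n$ is periodic.

The tangents at this point are half-planes. This contradicts Proposition \ref{periodic}.
\end{proof}

\subsection{Totally Degenerate Sides}\label{total}
Since $N_0$ has ends of both kinds, Proposition \ref{nopartial} leaves only one possibility. One side, say the positive one, is totally degenerate, and all ends on the other side are geometrically finite. Thus $\lambda^-=P^-$, and the flat cusps are exactly those of $P^-$.

Let $\sim$ be the closed equivalence relation on $S^1$ generated by $\widetilde\lambda^+$ alone. Its classes are the fibers of $\phi$, except that the two-point fiber over each flat parabolic point is split into two singletons. Distinct classes are unlinked.

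Let $\DD=S^1/\!\sim$, a locally connected continuum. If $a\not\sim b$, then the geodesic from $a$ to $b$ crosses a lift of an ending lamination, because the positive side is totally degenerate. It therefore crosses uncountably many leaves, and one of these gives a class separating the classes of $a$ and $b$. So any two points of $\DD$ are separated by a third. That is, $\DD$ is a dendrite.

For a class $x$, the components of $\DD\setminus\{x\}$ are the images of the components of $S^1\setminus x$. In particular, the cut points of $\DD$ are the classes with more than one element.

\begin{lemma}\label{cut}
If $x$ is a cut point of $\DD$, then some tangent of $\Lambda$ at $\phi(x)$ has non-empty interior. The map $B$ descends to a continuous map $G:\DD\to\DD$.
\end{lemma}

\begin{proof}
The point $z=\phi(x)$ is not conical, by Lemma \ref{conical}, and it is not a flat parabolic point. So Corollary \ref{tangents} gives the first assertion.

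By Lemma \ref{rescale}, some tangent at $F(z)$ also has interior. Hence $F(z)$ is not a flat parabolic point, and its fiber is a single $\sim$-class. This class contains $B(x)$. Thus $B$ maps classes into classes.
\end{proof}

The following is a version of a standard fixed point argument for dendrites (cf.\ \cite{BFMOT}).

\begin{prop}\label{fixed}
The map $G$ fixes a cut point of $\DD$.
\end{prop}

\begin{proof}
Suppose not. Choose a cut point $x_0$, and write $x\leq y$ if $x$ lies on the arc $[x_0,y]$. This is a closed partial order. Let
\[
A=\{x\in\DD:\ y\leq G(y)\text{ for all }y\in[x_0,x]\}.
\]
Then $x_0\in A$, and every chain in $A$ has its supremum in $A$. Let $e$ be a maximal element of $A$.

We claim that $G(e)=e$. Otherwise choose $u$ in the interior of $[e,G(e)]$. For $y\in[e,u]$ near $e$, the point $G(y)$ lies in the same component of $\DD\setminus\{u\}$ as $G(e)$. So $y\leq u\leq G(y)$, contradicting maximality.

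By our supposition, $e$ is therefore a singleton class $\{\theta\}$. For $x$ in the interior of $[x_0,e]$, let $O_x$ be the component of $\DD\setminus\{x\}$ containing $e$. For $y\in(x,e]$ we have $y\leq G(y)$, and so $G(y)\in O_x$. Letting $y\to x$ gives $G(x)\in O_x\cup\{x\}$. Since $x$ is a cut point, it is not fixed. Thus $G(x)\in O_x$.

The preimage of $O_x$ in $S^1$ is an open arc $I_x$. It contains $\theta$, misses $x_0$, and has its end-points in $x$. As $x\to e$ the classes $x$ shrink to $\{\theta\}$, and hence so do the arcs $I_x$.

For $x$ near $e$, the covering $B$ therefore maps $\overline{I_x}$ homeomorphically onto a short arc. The end-points of that arc lie in the class $G(x)\subset I_x$. So $B(\overline{I_x})\subset I_x$, which contradicts Lemma \ref{expand}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Lambda=h(J)$, and let $B$ be given by Proposition \ref{lift}. By Proposition \ref{nopartial} we are in the situation of this subsection. Let $x$ be the fixed cut point of Proposition \ref{fixed}. Then $F$ fixes $\phi(x)$, and by Lemma \ref{cut} some tangent at $\phi(x)$ has interior. This contradicts Proposition \ref{periodic}.
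\end{proof}

\subsection{Application: Polynomials}
We use Theorem \ref{main-B} below, together with three known results.
\begin{enumerate}
\item[(P1)] A finitely generated Kleinian group with $\Omega\neq\emptyset$ is geometrically infinite if and only if its limit set has Hausdorff dimension $2$ \cite{Su, Tu, BJ}. Quasiconformal maps preserve the property of having dimension $2$ \cite{GV}.
\item[(P2)] Let $H$ be a finitely generated torsion-free Kleinian group with an invariant component. Every component of its limit set with more than one point is the limit set of a B-group contained in $H$. If all these B-groups are geometrically finite, so is $H$. This is Maskit's decomposition of function groups \cite[Chapter X]{Mas}.
\item[(P3)] For a polynomial, every component of the filled Julia set with more than one point is eventually mapped to a periodic component containing a critical point \cite{KvS, QY}. Such a periodic component is the filled Julia set of a polynomial-like restriction of an iterate. By straightening \cite{DH}, its boundary is quasiconformally equivalent to a polynomial Julia set.
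\end{enumerate}

\begin{theorem}\label{poly}
If the limit set of a finitely generated Kleinian group is quasiconformally equivalent to the Julia set of a polynomial, then the group is geometrically finite.
\end{theorem}

\begin{proof}
Let the group be $\Gamma$, with limit set $\Lambda=h(J)$, where $J$ is the Julia set of a polynomial $f$. By Selberg's lemma we may assume that $\Gamma$ is torsion-free. Suppose it is geometrically infinite, so that $\Lambda$ has dimension $2$.

Let $U$ be the image under $h$ of the basin of infinity. Then $\partial U=\Lambda$. By Ahlfors' finiteness theorem \cite{Ah}, the stabilizer $H$ of $U$ is finitely generated, with limit set $\partial U$. By (P1), $H$ is geometrically infinite. By (P2) and (P1), some component of $\Lambda$ has dimension $2$, and hence so does some component of $J$.

The components of $J$ are the boundaries of the components of the filled Julia set, and $f$ preserves Hausdorff dimension. By (P3), there is a component $K$ of $J$ that has dimension $2$ and is itself quasiconformally equivalent to a Julia set.

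By (P2) and (P1), $h(K)$ is the limit set of a geometrically infinite B-group. This contradicts Theorem \ref{main-B}.
\end{proof}

\appendix
\section{B-groups}\label{app}

For a B-group, the invariant component supplies the covering map $B$ directly, whether or not the surface has punctures.

\begin{theorem}\label{main-B}
The limit set of a geometrically infinite B-group is not quasiconformally equivalent to the Julia set of any rational map.
\end{theorem}

\begin{proof}
Passing to a subgroup of finite index changes neither the limit set nor geometric infiniteness. So we may assume that the group $\Gamma$ is torsion-free. Let $U$ be its invariant component.

By Ahlfors' finiteness theorem, $S=U/\Gamma$ has finite area. The group $\Gamma$ is then a surface group as in Section \ref{prelim}, with $\lambda^-=\emptyset$. Since $\Lambda=\phi(S^1)$ is locally connected, a Riemann map $R_U:\mathbb D\to U$ extends continuously to the circle. Identify $\mathbb D$ with $\widetilde S$ by means of $R_U$. The extension is equivariant, so it agrees with $\phi$ at the attracting fixed points of loxodromic elements, and hence everywhere.

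Suppose that $\Lambda=h(J)$, and define $F$ as before. We first show that $F(U)=U$. The set $F(U)$ is a component of $\Omega$, with boundary $F(\partial U)=\Lambda$. Any component other than $U$ corresponds to a proper subsurface on the positive side, since that side has a degenerate end. Its boundary is the $\phi$-image of a Cantor set, and so is a proper subset of $\Lambda$ by Lemma \ref{conical}. Hence $F(U)=U$.

Let $V=h^{-1}(U)$, and let $R_V:\mathbb D\to V$ be a Riemann map. The map $f:V\to V$ is proper, so $b=R_V^{-1}\circ f\circ R_V$ is a finite Blaschke product. The map $\chi=R_U^{-1}\circ h\circ R_V$ is a quasiconformal homeomorphism of $\mathbb D$, so it extends to a homeomorphism of $\overline{\mathbb D}$.

Let $B$ be the restriction of $\chi\circ b\circ\chi^{-1}$ to $S^1$. This is a covering map. On $\mathbb D$ we have $R_U\circ\chi\circ b\circ\chi^{-1}=F\circ R_U$, and so $\phi\circ B=F\circ\phi$ by continuity. Sections \ref{secper}--\ref{total} now give the same contradiction as in the proof of Theorem \ref{main}.
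\end{proof}

Corollary \ref{classify} follows from Theorems \ref{lmm} and \ref{main-B}, since a quasi-Fuchsian limit set is quasiconformally equivalent to the Julia set of $z^2$.

\end{document}
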